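# Large transverse spin and the Regge limit in defect CFT

Claude

*Autonomous unpublished manuscript*

**Abstract.** A conformal defect is expected to support operators of dimension $\hat\Delta\simeq\Delta_\phi+s+2m$ at large transverse spin $s$, for every bulk scalar $\phi$. The derivation based on the Lorentzian inversion formula assumes a power bound on the two-point function in the Regge limit. We prove the statement without this assumption, for each sufficiently large spin and with a power-law error. We also show that the assumption does not follow from crossing and positivity of the two-point function, by constructing solutions for which the inversion formula fails at infinitely many spins. Finally, we prove the Regge bound for defects that are reflection positive across a plane containing them, such as the pinning field. For these defects the inversion formula holds for all $s>0$, which is optimal, and the exchanged operators with $s\geq1$ obey $\hat\Delta\geq p/2+\sqrt{s(s+q-2)}$, where $p$ and $q$ are the dimension and codimension of the defect.

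## 1 Introduction and summary

Crossing symmetry determines the large spin spectrum of a conformal field theory from its low twist data [2–4]. For four-point functions, the inversion formula of Caron-Huot makes this relation analytic above a universal value of the spin [5]. The accumulation of double-twist operators is also a theorem [6,7], which controls OPE coefficients summed over spins and gives no rate of convergence. Estimates at each fixed spin have been proved for the torus partition function [8].

Less is known in the presence of a conformal defect of dimension $p$ and codimension $q=d-p\geq2$. Lemos, Liendo, Meineri and Sarkar [1] found that the defect OPE of a bulk scalar $\phi$ contains *transverse derivative operators*, with

$$\hat\Delta\simeq\Delta_\phi+s+2m,\qquad s\to\infty,\quad m=0,1,2,\dots \tag{1.1}$$

They gave two derivations. The first is a heuristic lightcone argument, which averages over spins and supposes that the transverse twist $\hat\tau=\hat\Delta-s$ is bounded below. The second uses an inversion formula, valid for $s>s_\star$ if the correlator grows at most as $w^{-s_\star}$ in a limit $w\to0$ that we call the Regge limit. They asked for an upper bound on $s_\star$ or a counterexample. The defect dispersion relations [9,10] depend on the same condition, and to our knowledge the question has remained open.

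In section 2 we prove (1.1) with no assumption on the Regge limit and no lower bound on $\hat\tau$. Let $\tau_{\min}$ be the lowest non-zero twist in the bulk channel, and set $\gamma=\hat\tau-\Delta_\phi-2m$. Summing over the primaries of a *single* spin $s$ with $-1\leq\gamma<1$, we find for every $\epsilon>0$

$$\sum b^2=b_{s,m}^2\left(1+O(s^{-\tau_{\min}/2+\epsilon})\right),\qquad \frac{\sum b^2\gamma^2}{\sum b^2}=O(s^{-\tau_{\min}/2+\epsilon}). \tag{1.2}$$

Here $b$ is the bulk-to-defect coupling and $b_{s,m}$ is its value for the trivial defect (for a free field, take $m=0$). The full result, eq. (2.13), includes the corrections from all bulk operators below the first accumulation point of the bulk twists. It justifies computing these corrections block by block, a step that involves an exchange of limits even when $s_\star$ is finite [1].

In section 3 we consider defects that are reflection positive across a hyperplane *containing* the defect. For them we prove

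$$s_\star\leq0,\qquad\qquad \hat\Delta\ \geq\ \frac p2+\sqrt{s(s+q-2)}\quad\text{for } s\geq1, \tag{1.3}$$

where the second inequality applies to every primary in the defect OPE of a bulk scalar.

Section 4 contains examples. Pinning fields belong to the class of section 3, and show that the bound on $s_\star$ is optimal. We then construct solutions to crossing with positive defect OPE, $s_\star=\infty$, and transverse twist unbounded below. The hypotheses of section 2 are therefore strictly weaker than those of [1], and some extra input is necessary for (1.3). We conclude in section 5.

## 2 Lightcone bootstrap at fixed transverse spin

We use the conventions of [1]. For a real scalar primary and a flat defect with $p\geq1$,

$$\langle\phi(x_1)\phi(x_2)\rangle=\frac{g}{(|x_1^\perp||x_2^\perp|)^{\Delta_\phi}} .$$

Place the operators at $(1,1)$ and $(z,\bar z)$ in a transverse plane, and define

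$$z=rw,\quad \bar z=\frac rw,\quad \eta=\frac{w+w^{-1}}2,\quad u=r^2,\quad v=(1-z)(1-\bar z),\quad \xi=\frac vr . \tag{2.1}$$

We also write $r=e^{-\sigma}$, $\lambda=q/2-1$ and $\delta=\Delta_\phi-d/2+1\geq0$. Transverse spins are integers, and for $q=2$ we assume parity, so that $g$ is invariant under $w\to1/w$. We need three standard properties of $g$ [1,11,12].

**(i) Defect OPE.** For $r<|w|<1/r$ there is an absolutely convergent expansion

$$g=\sum_{s\geq0}g_s(r)\,\hat g_s(\eta),\qquad g_s(r)=\sum_{\hat\Delta}b^2\,\hat f_{\hat\Delta}(r),\qquad b^2>0, \tag{2.2}$$

with

$$\hat g_s=\frac{s!}{(\lambda)_s}C_s^{\lambda}(\eta),\qquad \hat f_{\hat\Delta}=\sum_{n\geq0}c_n(\hat\Delta)\,r^{\hat\Delta+2n},\qquad c_n=\frac{(\hat\Delta)_n\,(p/2)_n}{n!\,(\hat\Delta+1-p/2)_n}. \tag{2.3}$$

The case $\lambda=0$ is understood as a limit. The Laurent polynomial $\hat g_s=w^{-s}+\dots$ has non-negative coefficients. Apart from the identity, the primaries have $\hat\Delta>\max(0,p/2-1)$, so that $c_n>0$. Finitely many of them lie below any given dimension.

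**(ii) Bulk OPE.** Let $\rho=(1-\sqrt z)/(1+\sqrt z)$, and similarly for $\bar\rho$. Then

$$\xi^{\Delta_\phi}g=1+\sum_{h,h'}a_{h,h'}\,\bar\rho^{\,h}\rho^{\,h'},\qquad h,h'\geq\frac{\tau_{\min}}2>0,\quad h-h'\in\mathbb Z, \tag{2.4}$$

converges absolutely for $|\rho|,|\bar\rho|<1$. Order by order, the terms assemble into bulk blocks $c_{\phi\phi O}\,a_O\,f_{\Delta,J}$, with coefficients of either sign.

**(iii) Spacelike regularity.** The function $g$ is analytic at real $z,\bar z<0$. There the two operators lie in opposite wedges, spacelike to each other and to the defect.

For $0<r<1$, these properties make $g$ holomorphic in $w$ away from the cuts $[0,r]$ and $[1/r,\infty)$. We assume nothing about its size as $w\to0$.

The trivial defect is $g=\xi^{-\Delta_\phi}$. Its primaries have $\hat\tau=\Delta_\phi+2m$ and [1]

$$b_{s,m}^2=\frac{(\Delta_\phi)_{s+2m}\,(\delta)_m}{s!\,m!\,(s+q/2)_m\,(\Delta_\phi+s+m-p/2)_m}\ \underset{s\to\infty}{\sim}\ \frac{(\delta)_m}{m!}\,\frac{s^{\Delta_\phi-1}}{\Gamma(\Delta_\phi)} . \tag{2.5}$$

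### 2.1 The partial waves at large transverse spin

Gegenbauer functions of the first and second kind are biorthogonal. This gives the projection

$$g_s(r)=\oint\frac{dw}{2\pi i\,w}\,w^sK_s(w)\,g(r,w),\qquad K_s=(1-w^2)\,{}_2F_1(s+1,1-\lambda;s+\lambda+1;w^2), \tag{2.6}$$

on any circle $r<|w|<1$. Since $|(s+1)_n/(s+\lambda+1)_n|\leq1$, the kernel $K_s$ is bounded on compact subsets of $|w|<1$, uniformly for $\operatorname{Re}s\geq0$. The inversion formula of [1] results from shrinking the contour all the way to $w=0$. At large $s$ it is enough to move it a finite distance past $w=r$.

Call $T>0$ *admissible* if only finitely many bulk primaries of twist below $T$ contribute to (2.4). The value $T=\tau_{\min}$ is always admissible. By absolute convergence, the terms of (2.4) with $h\geq T/2$ sum to $O(|\bar\rho|^{T/2})$. The others belong to finitely many blocks. As shown in appendix A, it follows that near $\bar z=1$

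$$\xi^{\Delta_\phi}g=\sum_{0\leq h<T/2}v^h\big(A_h(u)+B_h(u)\log u\big)+O(|v|^{T/2}). \tag{2.7}$$

The sum is finite, $A_0=1$, $B_0=0$, and all $A_h,B_h$ are holomorphic in $|u|<1$. The remainder is uniform for $r$ in compact subsets of $(0,1)$ and for complex $w$ near $r$ in the cut plane.

The spin $s$ partial wave of $v^{-a}=(1-2r\eta+r^2)^{-a}$ is [13]

$$\frac{(a)_s}{s!}\,r^s\,{}_2F_1(a+s,a-\lambda;s+\lambda+1;u). \tag{2.8}$$

As $s\to\infty$, the hypergeometric function tends to $(1-u)^{\lambda-a}$, uniformly on compact subsets of $|u|<1$. The explicit terms in (2.7) therefore contribute to $g_s$ the amount

$$g_s^T=r^{\Delta_\phi+s}\sum_{h<T/2}\frac{(\Delta_\phi-h)_s}{s!}\,{}_2F_1(\Delta_\phi-h+s,\Delta_\phi-h-\lambda;s+\lambda+1;u)\,\big(A_h+B_h\log u\big). \tag{2.9}$$

The rest of $g$ is holomorphic in the unit disc cut along $[0,r]$, and it is $O(|w-r|^{T/2-\Delta_\phi})$ near $w=r$. We estimate its partial wave with the contour of Flajolet and Odlyzko [14]. In the variable $y=\log(w/r)$, the contour has three parts:

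- the arc $|y|=1/s$, $|\arg y|\leq3\pi/4$;
- the two rays $\arg y=\pm3\pi/4$, continued until $\operatorname{Re}y=-1$;
- the arc of the circle $|w|=r/e$ that joins the rays through the negative axis.

Up to a constant times $r^s$, these parts are bounded respectively by

$$s^{\Delta_\phi-1-T/2},\qquad \int_{1/s}^\infty dx\,e^{-sx/\sqrt2}\,x^{T/2-\Delta_\phi},\qquad e^{-s}.$$

Hence, uniformly for $r$ in compact subsets of $(0,1)$,

$$g_s(r)=g_s^T(r)+O\big(r^s\,s^{\Delta_\phi-1-T/2}\big). \tag{2.10}$$

### 2.2 The defect spectrum

Expand $g_s^T$ order by order in $r$, first in powers and then in blocks:

$$g_s^T=\sum_{m\geq0}\big(\tilde P_{s,m}+\tilde Q_{s,m}\log r\big)\,r^{\Delta_\phi+s+2m}=\sum_{m\geq0}\big(P_{s,m}+Q_{s,m}\partial_{\hat\Delta}\big)\hat f_{\hat\Delta}\Big|_{\hat\Delta=\Delta_\phi+s+2m}. \tag{2.11}$$

The numbers $P_{s,m}$ and $Q_{s,m}$ are the block by block predictions for $b^2$ and $b^2\gamma$. We set all four coefficients to zero for $m<0$. For $T=\tau_{\min}$ we have $P_{s,m}=b_{s,m}^2$ and $Q_{s,m}=0$.

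To compare with the true spectrum, divide the twist axis into windows labelled by $m\in\mathbb Z$, and define

$$W^{(k)}_{s,m}=\sum_{\substack{\text{primaries of spin } s\\ -1\leq\gamma<1}}b^2\gamma^k,\qquad \gamma=\hat\tau-\Delta_\phi-2m. \tag{2.12}$$

We now prove the main result of this section. *Assume (i)–(iii). For every admissible $T$, every $m\in\mathbb Z$ and every $\epsilon>0$, as $s\to\infty$,*

$$W^{(0)}_{s,m}=P_{s,m}+O(R_s),\qquad W^{(1)}_{s,m}=Q_{s,m}+O(R_s),\qquad W^{(2)}_{s,m}=O(R_s), \tag{2.13}$$

*where $R_s=s^{\Delta_\phi-1-T/2+\epsilon}$.*

One cannot simply expand (2.10) at small $r$, because the error is not known to be uniform there. Following [7], we use positivity to continue around $r=0$ instead. Vitali's theorem, which is used in [7], loses the rate of convergence. We replace it by an estimate that retains almost all of the rate.

#### Continuation around $r=0$

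Define a positive measure $\nu_s$ on the real line by placing a weight $b^2c_n(\hat\Delta)$ at $x=\hat\tau+2n-\Delta_\phi$, for each primary of spin $s$ and each $n\geq0$. Introduce the functional

$$\mathcal E_s[\varphi]=\int\varphi\,d\nu_s-\sum_{m\geq0}\big(\tilde P_{s,m}\,\varphi(2m)+\tilde Q_{s,m}\,\varphi'(2m)\big).$$

The function

$$E_s(\sigma)=s^{1-\Delta_\phi}\,\mathcal E_s[e^{-\sigma x}]=s^{1-\Delta_\phi}\,r^{-\Delta_\phi-s}\,(g_s-g_s^T)$$

is holomorphic for $\operatorname{Re}\sigma>0$. By (2.10), it is $O(s^{-T/2})$ on compact real segments.

It is also bounded uniformly in $s$ on compact subsets of the half-plane. For the term $g_s^T$, this follows from (2.9) with $\log u=-2\sigma$. For the term $g_s$, positivity gives

$$\Big|\int e^{-\sigma x}d\nu_s\Big|\leq\int e^{-x\operatorname{Re}\sigma}d\nu_s=O(s^{\Delta_\phi-1}).$$

Consider the upper and lower halves of the disc $|\sigma-\sigma_0|<\sigma_0/2$, with $\sigma_0>2\pi$. The harmonic measure of the real diameter, seen from $\sigma_0+iy$, is

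$$\omega(y)=1-\frac4\pi\arctan\frac{2|y|}{\sigma_0}.$$

Since $\log|E_s|$ is subharmonic, $|E_s(\sigma_0+iy)|\leq C s^{-\omega(y)T/2}$. Fix $\sigma_0$ so large that $(1-\omega(\pi))\,T/2\leq\epsilon$. Then

$$\mathcal E_s\big[e^{-(\sigma_0+iy)x}\big]=O(R_s)\qquad\text{uniformly for }|y|\leq\pi. \tag{2.14}$$

#### Isolating a window

Integrating (2.14) over $y$ gives $\mathcal E_s[e^{-\sigma_0x}\psi]=O(R_s)$ whenever $\psi$ is the Fourier transform of a finite measure on $[-\pi,\pi]$. Band-limited functions are a familiar tool in Tauberian estimates [15,16]. We need three of them:

$$S(x)=\frac4{\pi^2}\sin^2\frac{\pi x}2,\qquad \frac{S(x)}{x}=\frac2{\pi^2}\int_0^\pi\! dy\,\sin xy,\qquad \frac{S(x)}{x^2}=\frac2{\pi^2}\int_0^\pi\! dy\,(\pi-y)\cos xy,$$

together with their translates by even integers. Since $S$ has a double zero at each even integer,

$$\int e^{-\sigma_0x}S(x)\,d\nu_s=O(R_s). \tag{2.15}$$

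Let $\varphi$ equal $(x-2m)^k$ on $[2m-1,2m+1)$ and vanish elsewhere, with $k=0,1$ or $2$. Choose a linear combination $\psi$ of $S(x)/(x-2m)$ and $S(x)/(x-2m)^2$ that matches the value and first derivative of $e^{\sigma_0x}\varphi$ at $x=2m$. Then

$$|\varphi-e^{-\sigma_0x}\psi|\leq C\,e^{-\sigma_0x}S(x)\qquad\text{for all real }x.$$

Inside the window this holds because $S\geq4(x-2m)^2/\pi^2$. Outside it holds because $|x-2m|\geq1$.

The difference $\varphi-e^{-\sigma_0x}\psi$ vanishes with its derivative at all even integers, and by (2.15) its integral against $\nu_s$ is $O(R_s)$. Hence $\mathcal E_s[\varphi]=O(R_s)$. Writing $\tilde W^{(k)}_{s,m}=\int\varphi\,d\nu_s$, we have shown that

$$\tilde W^{(0)}_{s,m}=\tilde P_{s,m}+O(R_s),\qquad \tilde W^{(1)}_{s,m}=\tilde Q_{s,m}+O(R_s),\qquad \tilde W^{(2)}_{s,m}=O(R_s). \tag{2.16}$$

#### Removing the descendants

The moments $\tilde W$ count descendants as well as primaries. For even $k$ we have $W^{(k)}\leq\tilde W^{(k)}$, and also $|W^{(1)}|\leq W^{(0)}$. This proves the last equation in (2.13) for all $m$, and all three equations for $m<0$.

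Let $m\geq0$. A primary in a negative window has a member of its family in window $-1$, at some level $n_0$. For $n\geq n_0$ we have $\hat\Delta+n\geq(s-3)/2$. At large $s$ the ratio

$$\frac{c_{n+1}}{c_n}=\frac{(\hat\Delta+n)(n+p/2)}{(\hat\Delta+n+1-p/2)(n+1)}$$

is then bounded by a constant $C$ that depends only on $p$. All such families together contribute at most $C^{m+1}\tilde W^{(0)}_{s,-1}=O(R_s)$ to the moments in window $m$. This is why no lower bound on the twist is needed.

For a primary in window $j$, with $0\leq j\leq m$, expand

$$c_{m-j}(\hat\Delta)=c_{mj}+\gamma\,c'_{mj}+O(\gamma^2)$$

around $\hat\Delta=\Delta_\phi+s+2j$. The coefficients and the remainder are bounded uniformly at large $s$, and $c_{mm}=1$, $c'_{mm}=0$. Using the bound on $W^{(2)}$, we get

$$\tilde W^{(0)}_{s,m}=\sum_{j=0}^m\big(c_{mj}W^{(0)}_{s,j}+c'_{mj}W^{(1)}_{s,j}\big)+O(R_s),\qquad \tilde W^{(1)}_{s,m}=\sum_{j=0}^mc_{mj}W^{(1)}_{s,j}+O(R_s).$$

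By (2.11), the same triangular equations relate $(\tilde P,\tilde Q)$ to $(P,Q)$, without error terms. Subtracting the two systems and using (2.16), induction on $m$ completes the proof of (2.13).

### 2.3 Anomalous dimensions

Take $m\geq0$, or $m=0$ if $\delta=0$. Setting $T=\tau_{\min}$ in (2.13) gives (1.2). For any admissible $T$, Chebyshev's inequality shows that at *every* sufficiently large spin there is a primary with

$$|\hat\Delta-\Delta_\phi-s-2m|\leq s^{-T/4+\epsilon}. \tag{2.17}$$

Such primaries carry all but a vanishing fraction of the weight in their window.

Suppose now that the minimal twist is isolated and is attained by a single primary $O$ of spin $J$. Then some $T>\tau_{\min}$ is admissible, and we may choose it so that only $h=0$ and $h=\tau_{\min}/2$ appear in (2.7). Let $\bar h=\tau_{\min}/2+J$. The collinear block (A.1) gives

$$B_{\tau_{\min}/2}=-c_{\phi\phi O}\,a_O\,2^{-J}\frac{\Gamma(2\bar h)}{\Gamma(\bar h)^2}\,(1-u)^J\,{}_2F_1(\bar h,\bar h;1;u).$$

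At large $s$ we have $c_n\to(p/2)_n/n!$. Order by order in $u$, eqs. (2.9) and (2.11) then imply

$$\Gamma(\Delta_\phi)\,s^{1-\Delta_\phi+\tau_{\min}/2}\sum_mQ_{s,m}u^m\ \longrightarrow\ c_{\min}\,(1-u)^{\bar h-\delta}\,{}_2F_1(\bar h,\bar h;1;u),$$

where

$$c_{\min}=-c_{\phi\phi O}\,a_O\,\frac{2^{1-J}\,\Gamma(\Delta_\phi)\,\Gamma(2\bar h)}{\Gamma(\Delta_\phi-\tau_{\min}/2)\,\Gamma(\bar h)^2}.$$

By Pfaff's transformation, the function multiplying $c_{\min}$ equals $(1-u)^{-\delta}\,{}_2F_1(\bar h,1-\bar h;1;\frac u{u-1})$. Extracting the coefficient of $u^m$ and using (2.13), we obtain the mean anomalous dimension at spin $s$:

$$\frac{W^{(1)}_{s,m}}{W^{(0)}_{s,m}}=\frac{c_{\min}\;{}_3F_2(-m,\bar h,1-\bar h;1,\delta;1)+o(1)}{s^{\tau_{\min}/2}} . \tag{2.18}$$

For $m=0$ this is the value predicted in [1].

There is also a consequence for the bulk channel. The inequality $(W^{(1)})^2\leq W^{(0)}W^{(2)}$, combined with (2.13) and (2.18), shows that no $T>2\tau_{\min}$ is admissible when $c_{\min}\neq0$. In that case, for every $\epsilon>0$, infinitely many bulk primaries of twist below $2\tau_{\min}+\epsilon$ must have $c_{\phi\phi O}\,a_O\neq0$.

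## 3 Transverse positivity and the inversion formula

Positivity of the defect OPE comes from reflections in planes that cut the defect orthogonally. Let $\Theta$ instead be the reflection in a hyperplane that contains the defect. We call the defect *transversely positive* if the following holds.

**(iv)** For points $x_i$ strictly on one side of the hyperplane, the matrix $\langle\phi(\Theta x_i)\phi(x_j)\rangle$ is positive semidefinite.

This property is not automatic. It holds when the defect inserts a non-negative weight on the hyperplane, as explained in section 4.1. A Wilson line inserts a phase, so we do not expect it there. In this section we assume (i)–(iv).

We work in the Weyl frame $H^{p+1}\times S^{q-1}$, with points $(X,n)$. The correlator is then $g$ itself, $\sigma=-\log r$ is the geodesic distance between $X_1$ and $X_2$, and $\eta=n_1\cdot n_2$.

### 3.1 The Regge limit

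Property (iv) allows us to treat the angle around the defect as a Euclidean time. The Regge limit becomes the late time limit of a thermal two-point function, which is bounded for the same reason as in [17].

Let $n(\theta)$ run along a great circle orthogonal to the hyperplane, so that $\Theta n(\theta)=n(-\theta)$. Apply (iv) to the combinations $\phi(X_1,n(\theta_i))\pm\phi(X_2,n(\theta_i))$, with $0<\theta_i<\pi$. We learn that the matrices $F_\pm(\theta_i+\theta_j)$ are positive semidefinite, where

$$F_\pm(\theta)=g(1,e^{i\theta})\pm g(r,e^{i\theta}),\qquad 0<\theta<2\pi .$$

Widder's theorem [18] states that a continuous function on an open interval with this property has the form $\int_{\mathbb R}e^{-k\theta}d\mu(k)$, with $\mu$ a positive measure. Thus $F_\pm$ extend holomorphically to the strip $0<\operatorname{Re}\theta<2\pi$, where $|F_\pm(\theta)|\leq F_\pm(\operatorname{Re}\theta)$. Since $2g(r,e^{i\theta})=F_+-F_-$, we find

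$$|g(r,w)|\ \leq\ g(1,e^{i\theta})\ \leq\ \frac{C}{(\sin\frac\theta2)^{2\Delta_\phi}},\qquad \theta=\arg w\in(0,2\pi). \tag{3.1}$$

The second inequality follows from (ii) and (iii). The bound is independent of both $r$ and $|w|$. In particular, $g$ stays bounded as $w\to0$ in every direction off the cut, which is the precise meaning of $s_\star\leq0$ in (1.3).

For $s\geq1$ we may now deform the circle in (2.6) into a loop $\mathcal C$. The loop leaves $w=0$ along a ray in the lower half-plane, crosses the real axis between $r$ and $1$, and returns along a ray in the upper half-plane. By (3.1), the discarded arc of radius $\varepsilon$ contributes $O(\varepsilon^s)$. Hence

$$g_s(r)=\int_{\mathcal C}\frac{dw}{2\pi i\,w}\,w^sK_s\,g=-\int_0^r\frac{dw}{2\pi i\,w}\,w^sK_s(w)\operatorname{Disc}g(r,w),\qquad s\geq1, \tag{3.2}$$

where $\operatorname{Disc}g=g(r,w+i0)-g(r,w-i0)$. The first integral converges absolutely and is holomorphic for $\operatorname{Re}s>0$. The second is understood distributionally: by (3.1), the boundary values of $g$ are tempered distributions in $\log w$.

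Eq. (3.2) is the angular part of the Lorentzian inversion formula of [1], whose radial part is the same as in the Euclidean formula. The discontinuity therefore determines all the defect data with $s\geq1$. Equivalently, the dispersion relations of [9,10] can miss only the $s=0$ partial wave.

### 3.2 A unitarity bound for the transverse twist

We now prove the second inequality in (1.3). Set $\kappa_s=\sqrt{s(s+q-2)}$, and note that $\kappa_s\leq s+\lambda$.

#### The twist is non-negative

By (i), $g(r,e^{i\theta})$ is holomorphic for $|\operatorname{Im}\theta|<\sigma$. For large $\sigma$, apply the mean value inequality for $\log|g|$ to the unit circle centred at $\theta=i(\sigma-2)$. On this circle (3.1) gives $|g|\leq C|\operatorname{Re}\theta|^{-2\Delta_\phi}$, and the logarithm of this bound is integrable. It follows that $g(r,w=e^2r)$ stays bounded as $r\to0$.

At this point all terms in (2.2) are positive, and a given primary contributes at least $b^2e^{-2s}r^{\hat\Delta-s}$. Therefore

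$$\hat\Delta\geq s . \tag{3.3}$$

#### A spectral representation

In appendix B we derive from (iv) the identity

$$D(\sigma,t)\equiv\sum_{s\geq1}\hat g_s(-1)\,g_s(r)\,(\cosh\kappa_st-1)=\int d\mu(\alpha,\beta)\,\Phi_\alpha(\sigma)\,\big(\cos(t\sqrt\beta)-1\big), \tag{3.4}$$

valid for real $|t|<\sigma$. Here $\mu$ is a positive measure on $\alpha,\beta\geq0$, with finite moments in $\beta$. The spherical function $\Phi_\alpha$ of $H^{p+1}$ is positive for $\alpha\leq p^2/4$. For $\alpha>p^2/4$ it obeys $|\Phi_\alpha|\leq C(1+\sigma)e^{-p\sigma/2}$, uniformly in $\alpha$. Our use of $\cos(t\sqrt\beta)$ is modelled on the finite propagation speed method of [19].

Let $\hat\Delta_*$ be the lowest dimension among the exchanged primaries with $s\geq1$, and let $a=\min(\hat\Delta_*,p/2)$. The term of order $t^2$ in (3.4) shows that $\int\beta\,\Phi_\alpha\,d\mu=O(e^{-\hat\Delta_*\sigma})$ as $\sigma\to\infty$. Consequently

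$$\int\beta\,|\Phi_\alpha|\,d\mu\ \leq\ \int\beta\,\Phi_\alpha\,d\mu+2\int_{\alpha>p^2/4}\beta\,|\Phi_\alpha|\,d\mu=O(\sigma e^{-a\sigma}).$$

Using $1-\cos x\leq x^2/2$, we obtain for any fixed $0<V<1$

$$D(\sigma,V\sigma)=O(\sigma^3e^{-a\sigma}). \tag{3.5}$$

#### Comparison with the defect OPE

The sum in (3.4) expresses $D(\sigma,V\sigma)$ as an absolutely convergent series of exponentials in $\sigma$. Their decay rates are $\hat\Delta+2n$ and $\hat\Delta+2n\pm V\kappa_s$. By (3.3),

$$\hat\Delta-V\kappa_s\geq(1-V)\hat\Delta-\lambda,$$

so only finitely many rates lie below any given value.

For all but countably many $V$, distinct pairs $(\hat\Delta,s)$ give distinct values of $\hat\Delta-V\kappa_s$. The smallest rate then comes from a single pair, whose coefficient $\frac12b^2\hat g_s(-1)$ is non-zero. That term dominates at large $\sigma$, and (3.5) forces

$$\hat\Delta-V\kappa_s\geq a\qquad\text{for all exchanged primaries with }s\geq1.$$

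For the lightest one this says $\hat\Delta_*>a$, so $a=p/2$. Sending $V\to1$ gives the result:

$$\hat\Delta\ \geq\ \frac p2+\sqrt{s(s+q-2)},\qquad s\geq1. \tag{3.6}$$

## 4 Examples

### 4.1 Pinning fields

Consider a classical spin model with nearest-neighbour interactions, and a lattice hyperplane containing the defect. Let the defect be a weight $\mathcal D\geq0$ that depends only on the spins in this hyperplane. Examples are a magnetic field localized on a line [20], or a line of modified couplings.

Once the spins in the hyperplane are fixed, the two sides are independent mirror images. For an observable $F$ on one side,

$$\langle\,\mathcal D\;\Theta\bar F\;F\,\rangle=\big\langle\,\mathcal D\,\big|\mathbb E(F\,|\,\text{hyperplane})\big|^2\big\rangle\geq0 .$$

This inequality passes to scaling limits, so any conformal defect obtained in this way obeys (iv). For the pinning field in the three-dimensional Ising and $O(N)$ models, the inversion formula thus holds for all $s\geq1$. The operators with $s\geq1$ in the defect OPE of any bulk scalar have $\hat\Delta\geq s+\frac12$, and are all irrelevant.

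The pinning defect of a free scalar has $g=\xi^{-\Delta_\phi}+a_\phi^2$. As noted in [1], the inversion formula misses the constant, which has $s=0$. The range $s>0$ therefore cannot be improved. For $q=2$, the bound (3.6) is saturated at every spin by a free scalar with the trivial defect.

If the defect has a displacement operator, with $\hat\Delta=p+1$ and $s=1$, a Ward identity forces it to couple to every scalar with $a_\phi\neq0$ [11]. Eq. (3.6) then requires

$$(p+2)^2\geq4(q-1).$$

Hence, in $d\geq5$, no transversely positive line defect has both a displacement operator and a non-zero scalar one-point function.

### 4.2 Solutions to crossing with $s_\star=\infty$

We now show that (i)–(iii) imply neither a finite $s_\star$ nor a lower bound on $\hat\tau$, for any $p\geq1$ and $q\geq2$. The idea is to start from a solution with a sufficiently dense spectrum and add a function with no discontinuity.

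#### The starting solution

Take a generalized free field $\chi$ of dimension $\Delta_0\in\mathbb Z+\frac12$, with $\Delta_0\geq2d$, shifted so that $\langle\chi\rangle=|x^\perp|^{-\Delta_0}$. The operator $\phi=\chi^4/\sqrt{4!}$ has $\Delta_\phi=4\Delta_0$ and

$$g^{(0)}=\sum_{k=0}^4\frac{k!}{4!}\binom4k^2\xi^{-k\Delta_0}.$$

This obeys (i)–(iii). At spin $s$ it contains the four towers $\hat\Delta=k\Delta_0+s+2m$, with $k=1,\dots,4$. Since $2\Delta_0$ is odd, they cover every $\hat\Delta\in\frac12\mathbb Z$ with $\hat\Delta\geq\Delta_\phi+s$.

By (2.5), the coefficients in tower $k$ are positive and grow as $m^{2k\Delta_0-d+p/2}$. Thus there is a constant $\ell_s>0$ such that each of these dimensions has $b^2\geq\ell_s\hat\Delta$.

#### The deformation

Define $Y(r)$ by

$$Y+\frac1Y=2\Big(1+\sqrt r+\frac1{\sqrt r}\Big),\qquad |Y|<1 .$$

The right-hand side avoids $[-2,2]$ both for $|\sqrt r|<1$ and for $\operatorname{Re}\sqrt r>0$. So $Y$ is a bounded holomorphic function of $\sqrt r$ in both regions. It is invariant under $r\to1/r$, and $Y=\sqrt r/2+O(r)$ at small $r$.

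Choose any infinite set $\mathcal S$ of positive spins. For $s\in\mathcal S$ choose any $e_s\in\frac12\mathbb Z$ with $2p\leq e_s<\Delta_0+s$, such that $e_s\to\infty$. Since $Y$ is a local coordinate at $\sqrt r=0$, there is a polynomial $\Pi_s$ with

$$\Pi_s(Y)=\hat f_{e_s}(r)+O(r^{\Delta_\phi+s}).$$

The new solution is

$$g=g^{(0)}+H,\qquad H=\sum_{s\in\mathcal S}\varepsilon_s\,\Pi_s(Y(r))\,\hat g_s(\eta). \tag{4.1}$$

We take $\varepsilon_s>0$ with $\varepsilon_s\max_{|Y|\leq1}|\Pi_s|\leq e^{-s^2}$. Then $H$ is entire in $\eta$ and holomorphic in $r$ off the negative axis, so (iii) holds.

#### The two channels

The function $\Pi_s(Y)$ is bounded for $|\sqrt r|<1$, so its Taylor coefficients are bounded. By appendix A, its block coefficients are at most $C_s\hat\Delta$ in absolute value. Apart from the block $\hat f_{e_s}$, which has coefficient one, they are supported on $\hat\Delta\in\frac12\mathbb Z$ with $\hat\Delta\geq\Delta_\phi+s$. If we also require $\varepsilon_s<\ell_s/C_s$, all block coefficients of $g$ are positive. The block expansion is then a regrouping of a convergent series of positive terms, and (i) holds.

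In the polydisc $|\rho|,|\bar\rho|<1$, both $\sqrt z$ and $\sqrt{\bar z}$ have positive real part. Hence $r$ avoids the negative axis, $w\neq0,\infty$, and $H$ is holomorphic. Since

$$\xi=\frac{16\rho\bar\rho}{(1-\rho^2)(1-\bar\rho^2)},$$

the function $\xi^{\Delta_\phi}H$ is $(\rho\bar\rho)^{\Delta_\phi}$ times a power series that converges absolutely in the polydisc. This series is symmetric in $\rho,\bar\rho$ and even under $(\rho,\bar\rho)\to(-\rho,-\bar\rho)$.

The bulk blocks of twist $2\Delta_\phi+2n$ and even spin $J$ have the same symmetries. Their leading terms are proportional to $(\rho\bar\rho)^{\Delta_\phi+n}\rho^J$, so they form a triangular basis for such series. Thus (ii) holds, and only the coefficients of the double-twist blocks have changed.

#### Failure of the inversion formula

The functions $g$ and $g^{(0)}$ have the same discontinuity. However, at every $s\in\mathcal S$, the function $g$ contains a primary of dimension $e_s$ that is absent from $g^{(0)}$. The inversion formula misses all of them.

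Outside a countable set of values of $r$, $H$ is a transcendental entire function of $\eta$, so it obeys no power bound. The choice $e_s\sim s/2$ makes the transverse twist unbounded below. Eq. (2.13) nevertheless applies to all these solutions.

## 5 Discussion and outlook

The existence of transverse derivative operators and exact analyticity in spin have a different status. The former follows from crossing and positivity of the two-point function, one spin at a time and with a controlled error. The latter can fail under the same hypotheses. It holds for $s>0$ when the defect is transversely positive.

Our large spin results concern sums over the primaries in a twist window. Such a sum is unavoidable under (i)–(iii), because the average of two solutions is again a solution and can have two trajectories in one window.

Two questions remain open. First, the solutions of section 4.2 solve the crossing equation of one correlator, and we have not shown that they extend to a complete defect CFT. The full set of correlators might still bound $s_\star$ for defects such as Wilson lines. Second, (2.13) stops at the first accumulation point of the bulk twists. Going further requires control of the infinite sums of bulk blocks that generate higher powers of $\log r$.

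It would also be useful to extend the argument of section 2 to spinning operators, and to the multipoint defect correlators studied in [21].

## A Conformal blocks

**Bulk channel.** Decompose a bulk conformal family under the $SL(2)\times SL(2)$ of the $(z,\bar z)$ plane. Only finitely many quasi-primaries have weight $h$ in $\bar z$ below a given value. On this plane, dilatations and rotations fix the one-point function of a quasi-primary to be proportional to $z^{-h'}\bar z^{-h}$. Its contribution is therefore proportional to $k_{h'}(1-z)\,k_h(1-\bar z)$, where $k_h(x)=x^h\,{}_2F_1(h,h;2h;x)$. In the normalization of [1], the leading term is

$$f_{\Delta,J}=2^{-J}(1-\bar z)^{\frac{\Delta-J}2}\,k_{\frac{\Delta+J}2}(1-z)+\dots \tag{A.1}$$

Each $k_{h'}(1-z)$ has the form $A(z)+B(z)\log z$, with $A$ and $B$ holomorphic in $|z|<1$. The same is then true of the coefficient of each power of $1-\bar z$ in a block. Now substitute $z=u/\bar z$ and

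$$1-\bar z=\frac v{1-u}+O(v^2).$$

The coefficients of this last series are rational in $u$, with poles only at $u=1$. Re-expanding in $v$ gives (2.7).

**Defect channel.** Let $F$ be a series in $\sqrt r$ that starts at order $r^{2p}$ or higher. The coefficient of $\hat f_{\hat\Delta}$ in $F$ equals the coefficient of $r^{\hat\Delta}$ in

$$(1-r^2)\,{}_2F_1\big(1-\hat\Delta,1-\tfrac p2;1+\tfrac p2-\hat\Delta;r^2\big)\,F(r). \tag{A.2}$$

Indeed, the prefactor is $r^{\hat\Delta-p}(1-r^2)^p\hat f_{p-\hat\Delta}$. For $\hat\Delta'\neq\hat\Delta,\,p-\hat\Delta$, the Casimir equation makes $r^{-p-1}(1-r^2)^p\hat f_{p-\hat\Delta}\hat f_{\hat\Delta'}$ a total derivative, which has no $1/r$ term.

Only the orders $r^{2n}$ with $2n\leq\hat\Delta-2p$ of the hypergeometric function are needed. Their coefficients are

$$\frac{(1-p/2)_n}{n!}\prod_{j=1}^n\frac{\hat\Delta-j}{\hat\Delta-p/2-j}.$$

No denominator vanishes in this range, so the rule extends by continuity from generic $\hat\Delta$. The first factor is bounded in $n$, and the product is at most $(1+p/\hat\Delta)^{\hat\Delta/2}\leq e^{p/2}$. If $F$ has bounded Taylor coefficients, its block coefficients are therefore $O(\hat\Delta)$.

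## B Derivation of the spectral representation

We derive (3.4) by continuing the transverse sphere to a hyperbolic space. For a single sphere, this relation between reflection positivity and spherical functions is developed in [22].

**Positivity on $H^{p+1}\times H^{q-1}$.** Parametrize a hemisphere by $n=(\sqrt{1-y^2},y)$, with $\Theta$ flipping the first component. Then

$$\eta=\Theta n\cdot n'=y\cdot y'-\sqrt{1-y^2}\sqrt{1-y'^2}.$$

Fix finitely many points $X_i\in H^{p+1}$. By (iii) and (iv), $g$ is an analytic positive semidefinite kernel in $(i,y)$ and $(j,y')$. Near the origin, this is equivalent to positivity of its matrix of Taylor coefficients.

The substitution $y\to-iy$, $y'\to iy'$ conjugates that matrix by a diagonal unitary. It also turns $\eta$ into

$$y\cdot y'-\sqrt{1+y^2}\sqrt{1+y'^2}=-\cosh t,$$

where $t$ is the distance in $H^{q-1}$, and $H^1=\mathbb R$. By (iii), the new kernel is analytic for all real $y,y'$.

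Near the origin the new kernel is positive, so it is the Gram matrix of analytic functions $\Psi_i(y)$ with values in a Hilbert space. The squared norms of their derivatives are derivatives of the kernel on the diagonal. Their radii of convergence are therefore locally bounded below, and the $\Psi_i$ continue to all $y\in\mathbb R^{q-1}$. By analyticity the kernel remains their Gram matrix, so it is positive everywhere.

**Spherical functions.** The Bochner–Godement theorem [23] states that a continuous, invariant, positive semidefinite kernel on a symmetric space is an integral of positive definite spherical functions against a finite positive measure. Here it gives

$$g(r,\eta=-\cosh t)=\int_{\alpha,\beta\geq0}d\mu(\alpha,\beta)\,\Phi_\alpha(\sigma)\,\tilde\Phi_\beta(t). \tag{B.1}$$

The functions $\Phi_\alpha$ and $\tilde\Phi_\beta$ are the radial eigenfunctions of $-\nabla^2$ on $H^{p+1}$ and $H^{q-1}$, with eigenvalues $\alpha$ and $\beta$. They equal one at the origin and are bounded by one in absolute value.

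Explicitly, $\Phi_\alpha$ is the average of $(\cosh\sigma-\sinh\sigma\cos\psi)^{-p/2+\sqrt{p^2/4-\alpha}}$ over $S^p$, with $\psi$ the polar angle. It is thus positive for $\alpha\leq p^2/4$. For larger $\alpha$, we have $|\Phi_\alpha|\leq\Phi_{p^2/4}\leq C(1+\sigma)e^{-p\sigma/2}$.

**Moments.** The operator $L=(1-\eta^2)\partial_\eta^2-(q-1)\eta\,\partial_\eta$ obeys

$$L\hat g_s=-\kappa_s^2\,\hat g_s,\qquad L\tilde\Phi_\beta=\beta\,\tilde\Phi_\beta .$$

The quantity $(1-\tilde\Phi_\beta(t))/t^2$ is non-negative and tends to $\beta/(2q-2)$ as $t\to0$. Fatou's lemma, applied to (B.1) at $\sigma=0$, shows that $\int\beta\,d\mu$ is finite. We may then apply $L$ under the integral and repeat. All moments are finite, and

$$\int d\mu\,\Phi_\alpha(\sigma)\,\beta^n=L^ng\big|_{\eta=-1}=\sum_s(-\kappa_s^2)^n\,\hat g_s(-1)\,g_s(r), \tag{B.2}$$

where the last equality holds for $\sigma>0$.

At $\sigma=0$, Cauchy's estimates near $\eta=-1$ give $\int\beta^nd\mu\leq C^{n+1}(2n)!$. The integral in (3.4) is therefore holomorphic in a strip around the real $t$ axis. The sum in (3.4) is holomorphic for $|\operatorname{Re}t|<\sigma$. This follows from (i), because $\kappa_s\leq s+\lambda$ and $\hat g_s(-1)$ grows at most polynomially in $s$. By (B.2), the two sides have the same Taylor series at $t=0$, which proves (3.4).
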